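\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\extd}{\mathrm{d}}
\newcommand{\del}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tin}{\vartheta_{\rm in}}
\newcommand{\tex}{\vartheta_{\rm ex}}

\begin{document}

\title{Klein-Gordon flow through a black-hole horizon and the atomic spectrum without a cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Klein-Gordon flow evolves a wave function on spacetime in proper time. From a numerical study on a Schwarzschild background, Kumar and Majid argued that its passage through the horizon and the discreteness of its atomic spectrum depend on quantum gravity corrections at the horizon. We prove that the continuum theory already provides both. On the Kruskal spacetime, self-adjointness forces four matching conditions at the horizon and leaves freedom only at the singularities. Every unitary flow respecting the symmetries then has a discrete atomic spectrum at fixed frequency. For the flow regular at the singularities we find an exact quantisation condition, two Rydberg series at threshold, and heavy levels $\mu_nr_s=n-c_*(l^2+l+\frac25)n^{-2/3}+O(n^{-1})$ with $c_*$ explicit. By contrast, the spectrum obtained from a horizon cutoff is log-periodic in the cutoff and has no limit. We also construct the unitary flow through all horizons of a rotating subextremal Kerr-Newman black-hole, and show that rotation removes the atomic levels.
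\end{abstract}

\maketitle

\section{Introduction}

The theory of quantum geodesics replaces the path of one particle by the flow of a wave function over the whole of spacetime $M$. Applied to the algebra of differential operators on $M$, it leads \cite{BM} to the {\em Klein-Gordon flow}
\begin{equation}\label{flow}
-\ii\frac{\del\phi}{\del s}=\frac{\hbar}{2m}\square\phi,\qquad \phi(s)\in L^2(M),
\end{equation}
where $s$ is a collective proper time and $m$ a mass parameter. The same equation underlies Stueckelberg's relativistic mechanics \cite{Stu}. Its stationary modes obey $\square\phi=\mu^2\phi$, and on a static spacetime its restriction to a fixed frequency $\omega$ is called {\em pseudo-quantum mechanics}.

Around a black-hole, this flow has so far been understood mainly through numerics. Beggs and Majid \cite{BM} found that an infalling bump turns into rapidly oscillating `horizon modes', and that there are atom-like stationary states whose eigenvalues are not quantised; see also \cite{Ma}. Kumar and Majid \cite{KM} found counterparts of both in the interior. They could not evolve reliably across the horizon, and they obtained a discrete spectrum only by cutting off the domain just short of it. They concluded that the crossing and the discretisation are controlled by quantum gravity at the horizon.

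In this paper we solve both problems exactly, with no cutoff. We take $M$ to be the full Kruskal spacetime, with Schwarzschild radius $r_s=1$. By a {\em unitary flow} we mean $e^{\ii\hbar sH/2m}$, where $H$ is a self-adjoint extension of $\square$ on $C_c^\infty(M)$. Near the horizon, a mode of frequency $\omega\neq0$ in region $j=1,\dots,4$ behaves as $A_j|V|^{-2\ii\omega}+B_j|U|^{2\ii\omega}$ in Kruskal-Szekeres coordinates. Our first result, in Section~\ref{sec:hor}, is that every unitary flow obeys
\begin{equation}\label{match}
A_1=A_2,\qquad B_2=B_3,\qquad A_3=A_4,\qquad B_4=B_1,
\end{equation}
and that nothing further can be imposed at the horizon. For flows commuting with time translations and rotations, the remaining freedom is a $U(2)$ boundary condition at the two singularities, for each $\omega$ and angular momentum $l$. One choice, the {\em regular flow}, keeps every mode bounded there.

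Section~\ref{sec:atom} contains our main result. For every such boundary condition, the spectrum at fixed $\omega\neq0$ and $l$ is discrete in the atomic range $\mu^2>\omega^2$. For the regular flow it consists of simple eigenvalues $\mu_n^2$, one for each $n\in\Z$, determined by an exact phase condition. As $n\to+\infty$,
\begin{equation}\label{heavy}
\mu_n=n-c_*\Big(l(l+1)+\frac25\Big)n^{-2/3}+O(n^{-1}),\qquad c_*=\frac{2\,\Gamma(\frac13)^2}{3^{4/3}\,\Gamma(\frac23)^3}.
\end{equation}
Thus heavy levels are asymptotically integer multiples of $\hbar/r_s$ in mass, at every frequency. As $n\to-\infty$, the even and odd levels form two Rydberg series
\begin{equation}\label{rydberg}
\mu^2=\omega^2+\frac{\omega^4}{4\,(N-\delta_\pm+o(1))^2},\qquad N\to\infty\ \text{through integers},
\end{equation}
with quantum defects $\delta_\pm$ given by (\ref{defect}). The rest of the fixed-frequency spectrum is absolutely continuous, and so is the whole spectrum on $L^2(M)$. We also show that the cutoff spectrum of \cite{KM} does not converge as the cutoff is removed. Section~\ref{sec:kerr} treats rotating black-holes, where (\ref{match}) holds at every event and Cauchy horizon but the atomic levels disappear.

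Several ingredients have a long history. Continuing ingoing and outgoing modes over the Kruskal diagram is familiar from quantum field theory \cite{Bou,DR}, and a proper time kernel on it was defined by analytic continuation in \cite{HH}. Continuation across the horizon is also the method of the recent work \cite{HS}. Our point about (\ref{match}) is that it exactly characterises the domain of $\square$, so that it is not a prescription. The radial equation for (\ref{flow}) was studied inside the black-hole in \cite{LH}. Self-adjointness of $\square$ on other spacetimes is treated in \cite{Vas,DG}. Rumpf applied related ideas to black-hole propagators \cite{Rum}, although we have not been able to compare with that work in detail. Discrete spectra from wave functions on all four regions, or on the interior, occur in the different problem of quantising a shell or the black-hole itself \cite{BBN,VW}. Finally, our real levels differ from the usual complex quasi-bound frequencies \cite{Dol}, which are defined in one exterior by $B_1=0$.

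Section~\ref{sec:rem} has some concluding remarks. All arguments are analytic, and error terms are at fixed $\omega$ and $l$.

\section{Preliminaries on Kruskal-Szekeres coordinates and the radial operator}\label{sec:pre}

We have $M=\{UV<1\}\times S^2$, with
\[ g=-\frac{4e^{-r}}{r}\extd U\extd V+r^2\extd\Omega^2,\qquad z:=UV=(1-r)e^r. \]
Regions $1,2,3,4$ have signs $(-,+),(+,+),(+,-),(-,-)$ for $(U,V)$. They are the exterior, the black-hole, the parallel exterior and the white hole. In each we put $t=\log|V/U|$ and $r_*=\log|z|$, so that
\[ t+r_*=2\log|V|,\qquad t-r_*=-2\log|U|. \]
Translations of $t$ are isometries of all of $M$, and the volume element is $r^2\extd t\,\extd r\,\extd\Omega$. We expand
\[ \phi=\frac1{\sqrt{2\pi}}\sum_{l,q}\int e^{-\ii\omega t}\,\psi_{\omega lq}(r)\,Y_{lq}\,\extd\omega \]
in spherical harmonics. Each {\em component} $\psi=\psi_{\omega lq}$ is a quadruple $(\psi_1,\dots,\psi_4)$ of functions in $L^2(r^2\extd r)$, with $\psi_1,\psi_3$ on $(1,\infty)$ and $\psi_2,\psi_4$ on $(0,1)$. Within each region, $\square$ acts as
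\begin{equation}\label{tau}
\tau\psi=\frac{(\Delta\psi')'}{r^2}+\frac{\omega^2r^2}{\Delta}\psi-\frac{L}{r^2}\psi,\qquad \Delta=r(r-1),\quad L=l(l+1).
\end{equation}
We discard the null set $\omega=0$ and write $\lambda=\mu^2$ for the spectral parameter. In the notation of \cite{KM}, $\omega=-p$ and $\lambda=-2mE_{KG}/\hbar^2$.

The equation $\tau\psi=\lambda\psi$ has regular singular points at $r=1$ and $r=0$. At the first there is a basis of solutions $|z|^{\mp\ii\omega}(1+O(z))$. At the second there is a basis $1+O(r)$ and $\log r+O(r\log r)$. We write $w$ for the bounded solution on $(0,1)$ with $w(0)=1$, which is analytic in $\lambda$ and $\omega$.

For $r>1$ put $x=r-1$, $k=\sqrt{\lambda-\omega^2}$ and $\eta=(\omega^2-k^2)/2k$. Then $y=\sqrt\Delta\,\psi$ obeys
\begin{equation}\label{coulomb}
y''+\Big(-k^2+\frac{\omega^2-k^2}{x}+Q(x)\Big)y=0,\qquad Q=\frac{\omega^2}{x^2}+\frac1{4\Delta^2}-\frac L\Delta=O(x^{-2}).
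\end{equation}
This is a Coulomb equation with a perturbation integrable at infinity. It therefore gives a Jost solution $u\sim r^{\eta-1}e^{-kr}$ of $\tau u=\lambda u$, which is analytic in the parameters for ${\rm Re}\,k>0$ and continuous up to ${\rm Re}\,k=0$, $k\neq0$ \cite[Ch.~7]{Olv}. For $k>0$ a second solution grows exponentially, so $r=\infty$ is a limit point end. The ends $r=0,1$ are limit circle, since all solutions are square integrable there. We use standard Sturm-Liouville theory as in \cite{Wei}.

Let $\CD$ be the space of quadruples with $\psi$ and $\tau\psi$ square integrable. Near a limit circle end, write $\psi\in\CD$ in the above basis (for $\lambda=0$) by variation of constants. The coefficients have integrable derivatives by Cauchy-Schwarz, so they have limits. This defines boundary values by
\[ \psi_j=A_j|z|^{-\ii\omega}+B_j|z|^{\ii\omega}+o(1)\quad(r\to1),\qquad \psi_j=\alpha_j+\beta_j\log r+o(1)\quad(r\to0). \]
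These twelve numbers can be prescribed independently, by cutting off solutions. They are bounded by $C(\|\psi_j\|+\|\tau\psi_j\|)$, and so is $|\psi_j|$ near $r=1$. We write $A(u),B(w)$, etc.\ for the amplitudes of particular solutions. The Wronskian $\Delta(\bar\chi\psi'-\bar\chi'\psi)$ of $\chi,\psi\in\CD$ vanishes at a limit point end. Evaluating it at the other ends gives Green's formula
\begin{equation}\label{green}
\begin{aligned}
\langle\chi,\tau\psi\rangle-\langle\tau\chi,\psi\rangle&=2\ii\omega\sum_{j=1}^4(-1)^{j-1}\Big(\overline{A_j(\chi)}A_j(\psi)-\overline{B_j(\chi)}B_j(\psi)\Big)\\
&\quad+\sum_{j=2,4}\Big(\overline{\alpha_j(\chi)}\beta_j(\psi)-\overline{\beta_j(\chi)}\alpha_j(\psi)\Big).
\end{aligned}
\end{equation}

\section{Klein-Gordon flow through the horizon}\label{sec:hor}

Taken one at a time, the four radial problems each need a boundary condition at $r=1$, and the radial equation does not select one. The missing information is that $\square$ is a smooth operator across the horizon.

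\subsection{Derivation of the matching conditions}\label{sec:match}

The adjoint $\square_{\max}$ of $\square|_{C_c^\infty(M)}$ is defined on those $\phi\in L^2(M)$ for which the distribution $\square\phi$ lies in $L^2(M)$. We prove the following description of it.

\medskip
{\em A function $\phi\in L^2(M)$ is in the domain of $\square_{\max}$ if and only if almost all its components lie in $\CD$ and obey {\rm(\ref{match})}, and $\sum_{l,q}\int\|\tau\psi_{\omega lq}\|^2\extd\omega<\infty$. In that case $\square\phi$ has components $\tau\psi_{\omega lq}$.}
\medskip

Suppose that $\phi$ and $F=\square\phi$ are in $L^2(M)$. Fix $l,q$ and let $\chi\in C_c^\infty(M)$ be $Y_{lq}$ times a function of $U,V$. The identity $\langle\square\chi,\phi\rangle=\langle\chi,F\rangle$ holds for every $t$-translate of $\chi$. By Plancherel, the integrable function $\omega\mapsto\langle(\square\chi)_\omega,\psi_\omega\rangle-\langle\chi_\omega,F_\omega\rangle$ therefore has zero Fourier transform. Hence
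\begin{equation}\label{test}
\langle(\square\chi)_\omega,\psi_\omega\rangle=\langle\chi_\omega,F_\omega\rangle\quad\text{for almost all }\omega.
\end{equation}
Fix a nonzero $\gamma\in C_c^\infty(\R)$, whose Fourier transform $\hat\gamma$ then vanishes only at isolated points. First take $\chi=\gamma(t)b(r)Y_{lq}$ supported in one region, with $b$ running over a countable dense set of test functions. Then (\ref{test}) says that $\psi_\omega\in\CD$ and $\tau\psi_\omega=F_\omega$ for almost all $\omega$. In particular, $(\square\chi)_\omega=\tau\chi_\omega$ for every test function on $M$.

Next take $b\in C_c^\infty(0,\infty)$ with $b(1)=1$ and set
\[ \chi=\gamma(2\log V)\,b(r)\,Y_{lq}\quad\text{for }V>0,\qquad\chi=0\quad\text{for }V\le0. \]
This lies in $C_c^\infty(M)$ and straddles the horizon between regions 1 and 2. Its component is $\hat\gamma(\omega)|z|^{-\ii\omega}b(r)$ in both regions. So $A_1(\chi)=A_2(\chi)=\hat\gamma(\omega)$, and its other boundary values vanish. By (\ref{green}) and (\ref{test}),
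\[ 2\ii\omega\,\overline{\hat\gamma(\omega)}\,\big(A_1(\psi_\omega)-A_2(\psi_\omega)\big)=0, \]
which is the first of (\ref{match}). The same construction on $V<0$, $U>0$ and $U<0$ gives the other three.

Conversely, suppose that the components of $\phi$ have the stated properties, and let $F\in L^2(M)$ have components $\tau\psi$. Any $\chi\in C_c^\infty(M)$ is in the domain of $\square_{\max}$, so its components obey (\ref{match}) by what we have just shown. They also vanish near $r=0$. The right side of (\ref{green}) is then zero, and Plancherel gives $\langle\square\chi,\phi\rangle=\langle\chi,F\rangle$. Thus $\square\phi=F$ on all of $M$, including the bifurcation sphere $U=V=0$.

\subsection{Classification of the unitary flows}

Any self-adjoint extension satisfies $\square_{\max}^*\subset H\subset\square_{\max}$. The second inclusion shows that (\ref{match}) holds on its domain. By (\ref{green}), the first shows that its domain contains every $\phi$ in the domain of $\square_{\max}$ whose components have $\alpha_j=\beta_j=0$. Hence {\em every unitary flow obeys {\rm(\ref{match})}, and unitary flows differ only by boundary conditions at $r=0$.} No symmetry of the flow has been assumed so far.

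Let $T_{\omega l}$ be $\tau$ on the subspace of $\CD$ defined by (\ref{match}). The first sum in (\ref{green}) is a nondegenerate form on $\C^8$. It vanishes on the four-dimensional subspace (\ref{match}), which is therefore its own orthogonal. So $T_{\omega l}^*$ is the restriction of $T_{\omega l}$ to $\alpha=\beta=0$, where $\alpha=(\alpha_2,\alpha_4)$ and $\beta=(\beta_2,\beta_4)$. The self-adjoint restrictions of $T_{\omega l}$ correspond to the maximal null subspaces of the second sum, namely
\begin{equation}\label{U2}
\alpha-\ii\beta=\CU\,(\alpha+\ii\beta),\qquad\CU\in U(2).
\end{equation}
For any measurable choice of $\CU(\omega,l)$, the direct integral of these operators is self-adjoint \cite[\S XIII.16]{RS}, and it extends $\square|_{C_c^\infty(M)}$ by Section~\ref{sec:match}. Conversely, if $H$ commutes with $t$-translations and rotations, its resolvent decomposes over $\omega,l$ and is independent of $q$. The fibres of $H$ are then self-adjoint and contained in $T_{\omega l}$. Therefore {\em the unitary flows with these symmetries are exactly those given by measurable functions $\CU(\omega,l)$.}

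The regular flow is $\CU=1$, that is $\beta=0$. From Section~\ref{sec:atom} on, we write $H$ for its generator and $H_{\omega l}$ for the fibres. This is also the choice selected by a Dirichlet or Neumann condition at $r=\eps\to0$, since the solution obeying either condition is $w$ plus $o(1)$ times the logarithmic solution.

\subsection{Flow of probability and comparison with geodesic flow}\label{sec:prob}

Consider a fixed-frequency state in the domain of $H_{\omega l}$. Applying (\ref{green}) to one region at a time gives
\[ \frac{\extd}{\extd s}\|\psi_j\|^2=(-1)^j\,\frac{\hbar\omega}{m}\big(|A_j|^2-|B_j|^2\big). \]
By (\ref{match}), for $\omega>0$ probability passes around the cycle $1\to2\to3\to4\to1$, and crosses each horizon in one direction only. What falls in from region 1 enters region 2, and what emerges into region 1 comes from region 4. Nor does probability concentrate on the horizon. Indeed $\|\psi\|$ and $\|\tau\psi\|$ are conserved, so the probability of $|r-1|<\eps$ is $O(\eps)$ uniformly in $s$.

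The usual WKB argument now links (\ref{flow}) to the amplitude flow studied in the first part of \cite{KM}. Let $\dot S+\frac12|\nabla S|^2=0$, so that $X=\nabla S$ obeys $\dot X+\nabla_XX=0$. Let $\Psi$ be a smooth compactly supported solution of $\dot\Psi+X(\Psi)+\frac12\Psi\,{\rm div}X=0$ for $0\le s\le s_0$, with $S$ smooth near its support. Then
\[ \Big(-\ii\del_s-\frac{\hbar}{2m}\square\Big)\big(\Psi e^{\ii mS/\hbar}\big)=-\frac\hbar{2m}e^{\ii mS/\hbar}\,\square\Psi. \]
By Duhamel's formula, any unitary flow with the same initial value satisfies
\[ \big\|\phi(s)-\Psi e^{\ii mS/\hbar}\big\|\le\frac\hbar{2m}\int_0^s\|\square\Psi\|\,\extd s'. \]
So if the geodesics carry $\Psi$ into the black-hole, the probability left outside is $O(\hbar^2)$.

\section{Atomic modes of the Schwarzschild black-hole}\label{sec:atom}

The isometry $t\to-t$ allows us to assume $\omega>0$. We will use the Liouville form of the radial equation. Put $f=1-1/r$, $\xi=\big|\int_1^r|f|^{-1/2}\extd r\big|$, $h=r^2|f|^{1/2}$ and $y=\sqrt h\,\psi$. Then $\tau\psi=\lambda\psi$ becomes
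\begin{equation}\label{liouville}
-y_{\xi\xi}+\CV y=\mp\lambda y,\qquad\CV=\frac{(\sqrt h)_{\xi\xi}}{\sqrt h}-\frac{\omega^2}{|f|}\pm\frac{L}{r^2}.
\end{equation}
The upper signs apply outside, where $0<\xi<\infty$, and the lower signs inside, where $0<\xi<\pi/2$.

\subsection{The quantisation condition}\label{sec:quant}

Limit circle ends contribute no essential spectrum, while $\CV\to-\omega^2$ as $\xi\to\infty$. Changing the boundary conditions alters the resolvent by a finite rank operator. Hence {\em for every $\CU$ in {\rm(\ref{U2})}, the essential spectrum is $(-\infty,\omega^2]$ and the spectrum above $\omega^2$ is discrete.}

For $\lambda>\omega^2$, both $u$ and $w$ are real, so each has $B=\bar A\neq0$. We define real analytic phases, up to multiples of $\pi$, by
\[ e^{2\ii\tin}=\frac{A(w)}{B(w)},\qquad e^{2\ii\tex}=\frac{A(u)}{B(u)},\qquad\Theta=\tin-\tex. \]
The phase $\tin$ makes sense for all real $\lambda$. The result for the regular flow is as follows.

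\medskip
{\em The function $\Theta$ is an increasing diffeomorphism from $(\omega^2,\infty)$ to $\R$. The eigenvalues of $H_{\omega l}$ are simple, and they are the numbers $\lambda_n=\mu_n^2$ given by
\begin{equation}\label{quant}
\Theta(\lambda_n)=\frac{n\pi}2,\qquad n\in\Z.
\end{equation}
The $n$-th mode has parity $(-1)^n$ under $(U,V)\to(-U,-V)$. For a suitable choice of the multiple of $\pi$ in $\Theta$, the levels obey {\rm(\ref{heavy})} and {\rm(\ref{rydberg})}.}
\medskip

The proof occupies the rest of Sections~\ref{sec:quant}--\ref{sec:cont}. An eigenfunction with $\lambda>\omega^2$ has the form $(c_1u,c_2w,c_3u,c_4w)$, and (\ref{match}) reads
\begin{equation}\label{system}
\begin{aligned}
c_1A(u)&=c_2A(w),&\qquad c_2B(w)&=c_3B(u),\\
c_3A(u)&=c_4A(w),& c_4B(w)&=c_1B(u).
\end{aligned}
\end{equation}
Thus $c_1$ determines the other coefficients, with $c_3=e^{-2\ii\Theta}c_1$ and $c_1=e^{-2\ii\Theta}c_3$. There is a nonzero solution exactly when $\Theta=n\pi/2$. It is unique up to scale and has $(c_3,c_4)=(-1)^n(c_1,c_2)$.

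For monotonicity, apply (\ref{green}) in region 1 to the solutions $u,\tilde u$ at $\lambda,\tilde\lambda$. For $\tilde\lambda$ near $\lambda$ this gives
\[ (\tilde\lambda-\lambda)\langle u,\tilde u\rangle=-4\omega\,|A(u)A(\tilde u)|\sin\big(\tex(\tilde\lambda)-\tex(\lambda)\big). \]
The identity for $w$ in region 2 has the opposite sign. Letting $\tilde\lambda\to\lambda$, we obtain
\begin{equation}\label{mono}
\frac{\del\tex}{\del\lambda}=-\frac{\|u\|^2}{4\omega|A(u)|^2}<0,\qquad\frac{\del\tin}{\del\lambda}=\frac{\|w\|^2}{4\omega|A(w)|^2}>0.
\end{equation}
The next two subsections show that $\Theta$ is unbounded in both directions and give the asymptotics. Eigenvalues $\lambda\le\omega^2$ are excluded in Section~\ref{sec:cont}.

\subsection{Heavy levels}

We let $\mu=\sqrt\lambda\to\infty$ and compare (\ref{liouville}) with Bessel equations. Near the horizon, $r$ is an even analytic function of $\xi$ with $|r-1|=\xi^2/4+O(\xi^4)$. It follows that
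\begin{equation}\label{Vhor}
\CV=-\frac{\frac14+4\omega^2}{\xi^2}+O(1),
\end{equation}
uniformly on the whole exterior and on $0<\xi\le\pi/4$ in the interior. Also $|z|\sim e\xi^2/4$ on both sides. So as $\xi\to0$, both $I_{-2\ii\omega}(\mu\xi)$ and $J_{-2\ii\omega}(\mu\xi)$ are asymptotic to $\kappa|z|^{-\ii\omega}$, with the same constant $\kappa=(\mu^2/e)^{-\ii\omega}/\Gamma(1-2\ii\omega)$.

We start with the exterior. In the variable $v=\mu\xi$ the equation is
\[ y_{vv}=\Big(1-\frac{\frac14+4\omega^2}{v^2}+O(\mu^{-2})\Big)y. \]
Fix $v_0$ beyond which the bracket exceeds $\frac12$, and apply Sturm comparison with the equations having $\pm C\mu^{-2}$ in place of the error term. This shows that at $v_0$ the decaying solution has the logarithmic derivative of $\sqrt vK_{2\ii\omega}(v)$, up to $O(\mu^{-2})$. Variation of constants on $(0,v_0)$ adds an error of the same order. Since $K_{2\ii\omega}$ is a real multiple of $\ii(I_{-2\ii\omega}-I_{2\ii\omega})$, we get
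\begin{equation}\label{exphase}
\tex=\arg(\ii\kappa)+O(\mu^{-2})\pmod\pi.
\end{equation}

Next we follow $w$ inwards from the horizon. On $0<\xi\le\pi/4$ write
\[ y={\rm Re}\Big(c(\xi)\sqrt{\pi\mu\xi/2}\,J_{-2\ii\omega}(\mu\xi)\Big) \]
by variation of constants. The basis is bounded and its Wronskian is a constant times $\mu$, so (\ref{Vhor}) gives $c(\xi)=c(0)(1+O(\mu^{-1}))$. Now $c(0)\kappa$ is a real multiple of $A(w)$. By (\ref{exphase}), $c(0)$ is then a real multiple of $\ii e^{\ii\Theta}+O(\mu^{-2})$. Put $\Xi=\mu\xi-\pi/4$. For large argument the basis function is $\cos(\Xi+\ii\pi\omega)+O(1/\mu\xi)$. Hence, at $\xi=\pi/4$ and up to a real factor,
\begin{equation}\label{left}
y=\cosh(\pi\omega)\sin\Theta\,\cos\Xi-\sinh(\pi\omega)\cos\Theta\,\sin\Xi+O(\mu^{-1}),
\end{equation}
with the corresponding formula for $y_\xi/\mu$.

Finally we follow $w$ outwards from the singularity, using $\zeta=\pi/2-\xi$. We have
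\[ \zeta=\tfrac23r^{3/2}\big(1+\tfrac3{10}r+O(r^2)\big),\qquad h=\tfrac32\zeta\big(1-\tfrac45r+O(r^2)\big), \]
and $r=(3\zeta/2)^{2/3}+\cdots$ is analytic in $\zeta^{2/3}$. Substitution in (\ref{liouville}) gives
\[ \CV=-\frac1{4\zeta^2}+\CV_1,\qquad\CV_1=-\Big(L+\frac25\Big)\Big(\frac{3\zeta}2\Big)^{-4/3}+O(\zeta^{-2/3}). \]
Let $j_1(v)=\sqrt{\pi v/2}\,J_0(v)$ and $j_2(v)=\sqrt{\pi v/2}\,Y_0(v)$. Up to scale, the regular solution is $y=d_1j_1(\mu\zeta)+d_2j_2(\mu\zeta)$, where
\[ d_1'=-\mu^{-1}\CV_1\,j_2\,y,\qquad d_2'=\mu^{-1}\CV_1\,j_1\,y,\qquad(d_1,d_2)(0)=(1,0). \]
Both $|j_i(v)|$ are at most $C\min(1,v^{1/4})$. So the matrix of this linear system has $L^1$ norm $O(\mu^{-2/3})$ on $(0,\pi/4)$. One iteration gives $d_1=1+O(\mu^{-2/3})$ and $d_2=-\sigma+O(\mu^{-1})$ at $\zeta=\pi/4$, where
\[ \sigma=\frac\pi2\Big(L+\frac25\Big)\Big(\frac23\Big)^{4/3}\mu^{-2/3}\int_0^\infty v^{-1/3}J_0(v)^2\,\extd v=\frac\pi2\,c_*\Big(L+\frac25\Big)\mu^{-2/3}. \]
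Here the higher iterates are $O(\mu^{-4/3})$. The $O(\zeta^{-2/3})$ term and the extension of the integral to infinity each cost $O(\mu^{-1})$. The integral equals $2^{-1/3}\Gamma(\frac13)^2/\Gamma(\frac23)^3$ by \cite[10.22.57]{DLMF}. Thus $y$ is proportional to $\cos(\mu\zeta-\frac\pi4+\sigma)+O(\mu^{-1})$ at $\zeta=\pi/4$. With $\Phi=\pi\mu/2+\sigma$, this is
\begin{equation}\label{right}
y=\sin\Phi\,\cos\Xi-\cos\Phi\,\sin\Xi+O(\mu^{-1}),
\end{equation}
again with the corresponding formula for the derivative.

Let $G$ be the increasing diffeomorphism of $\R$ with $G(0)=0$ and $\tan G(\Phi)=\tanh(\pi\omega)\tan\Phi$. Comparing (\ref{left}) with (\ref{right}) gives
\[ \Theta=G(\Phi)+O(\mu^{-1})\pmod\pi. \]
By continuity the multiple of $\pi$ is constant for large $\mu$, and we normalise $\Theta$ so that it is zero. In particular $\Theta\to+\infty$. The map $G$ fixes each multiple of $\pi/2$ and has derivative bounded below. So (\ref{quant}) becomes $\Phi=n\pi/2+O(n^{-1})$, which is (\ref{heavy}).

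\subsection{Rydberg levels}

We now let $k\to0^+$, so that $\eta\to\infty$, and argue in the spirit of quantum defect theory \cite{Sea}. In (\ref{coulomb}) put $\rho=2\sqrt{(\omega^2-k^2)x}$, $y=\sqrt\rho\,\tilde y$ and $R=4\eta$. This gives
\begin{equation}\label{osc}
\tilde y_{\rho\rho}+\Big(1-\frac{\rho^2}{R^2}+\frac{4x^2Q(x)-\frac34}{\rho^2}\Big)\tilde y=0.
\end{equation}
The last term is $O(\rho^{-2})$ for $\rho\ge1$, uniformly in small $k$. At $k=0$ there is therefore a unique solution $e^{\ii(\rho+\pi/4)}+O(\rho^{-1})$. It corresponds to a threshold solution
\[ u_0\sim r^{-3/4}e^{\ii(2\omega\sqrt r+\pi/4)},\qquad\tau u_0=\omega^2u_0. \]
Let $A_0,B_0$ be its horizon amplitudes. Equating the values of $\Delta(\bar u_0u_0'-\bar u_0'u_0)$ at the two ends gives $|B_0|^2-|A_0|^2=1$.

For $k>0$, the variable $v=\rho/R$ turns (\ref{osc}) into $\tilde y_{vv}=(R^2(v^2-1)+O(v^{-2}))\tilde y$ on $v\ge\frac14$. Olver's theorem for a simple turning point \cite[Ch.~11, Thm.~3.1]{Olv} approximates the decaying solution and its derivative by the Airy form. The error relative to the Airy envelope is $O(R^{-1})$ provided the error-control function has uniformly bounded variation. That holds here, because the perturbation contributes at most $C\int_{1/4}^\infty v^{-2}|v^2-1|^{-1/2}\extd v$, and the remaining part is finite and independent of $k$. Put $\varkappa=(1-\rho^2/R^2)^{1/2}$. After normalisation we obtain
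\begin{equation}\label{wkb}
\tilde y=\varkappa^{-1/2}\cos\Big(\int_\rho^R\varkappa\,\extd\rho'-\frac\pi4\Big)+O(\rho^{-1})
\end{equation}
at $\rho=R/2$, together with its derivative.

On $1\le\rho\le R/2$, the bounded functions $\varkappa^{-1/2}e^{\pm\ii\int\varkappa}$ solve an equation whose potential differs from that in (\ref{osc}) by $O(\rho^{-2})$. Variation of constants therefore extends (\ref{wkb}) to this whole interval, uniformly in $k$. At fixed $\rho$ we have $\int_\rho^R\varkappa=\pi\eta-\rho+o(1)$. Along any sequence $k\to0$, a subsequence of $\tilde y$ converges locally to a threshold solution, which is identified by its behaviour at large $\rho$. So a real multiple of $u$ equals ${\rm Re}(e^{-\ii\pi\eta}u_0)+o(1)$, locally in $C^1$. Horizon amplitudes depend continuously on $\lambda$ and on Cauchy data, and hence
\begin{equation}\label{mobius}
e^{2\ii\tex}=\frac{A_0+\bar B_0\,e^{2\pi\ii\eta}}{B_0+\bar A_0\,e^{2\pi\ii\eta}}+o(1).
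\end{equation}

Because $|B_0|>|A_0|$, this fraction is an orientation-preserving M\"obius map of the unit circle in the variable $e^{2\pi\ii\eta}$. Thus $\tex=\pi\eta+O(1)$ and $\Theta\to-\infty$. The levels of parity $\pm$ occur when $e^{2\ii\tex}=\pm e^{2\ii\tin}$. Put $S_0=e^{2\ii\tin(\omega^2)}$. By (\ref{mobius}) and (\ref{mono}), there is exactly one level of each parity for every large integer $N$, located at $\eta=N-\delta_\pm+o(1)$, where $\delta_\pm\in[0,1)$ is given by
\begin{equation}\label{defect}
e^{-2\pi\ii\delta_\pm}=\frac{\pm S_0B_0-A_0}{\bar B_0\mp S_0\bar A_0}.
\end{equation}
Since $\eta=\omega^2/2k+o(1)$, this proves (\ref{rydberg}). No weak coupling assumption on $\omega$ was needed.

Changing $\CU$ alters the resolvent by rank at most two. It therefore changes the number of eigenvalues in any compact subinterval of $(\omega^2,\infty)$ by at most two. So every boundary condition at the singularities gives infinitely many levels at both ends, with the same asymptotic densities.

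\subsection{The continuous spectrum}\label{sec:cont}

At $\lambda=\omega^2$, no nonzero combination of $u_0$ and $\bar u_0$ is square integrable. An eigenfunction would vanish in both exteriors, and hence everywhere by (\ref{match}). So the threshold is not an eigenvalue.

Below it, {\em the spectrum of $H_{\omega l}$ is purely absolutely continuous.} To see this, let $F$ have compact support in the four open intervals and take ${\rm Im}\,\lambda>0$. Solve $(\tau-\lambda)\psi=F$ in each region with $\psi$ vanishing near $r=\infty$ or $r=0$. This solution is entire in $\lambda$. To obtain $(H_{\omega l}-\lambda)^{-1}F$ we add $(c_1u,c_2w,c_3u,c_4w)$, where the $c_j$ solve (\ref{system}) with entire source terms. Up to sign, the determinant is
\[ A(u)^2B(w)^2-B(u)^2A(w)^2. \]
At real $\lambda<\omega^2$ we have $|A(w)|=|B(w)|\neq0$. There $k$ is imaginary, and the Wronskian of $\bar u$ and $u$ gives $|A(u)|^2-|B(u)|^2=k/\ii\omega\neq0$. So the determinant does not vanish, and $\langle F,(H_{\omega l}-\lambda)^{-1}F\rangle$ extends continuously to $(-\infty,\omega^2)$. Such $F$ are dense, so absolute continuity follows from Stone's formula \cite[Thm.~XIII.19]{RS}. This completes the proof of the statement in Section~\ref{sec:quant}.

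The same algebra shows where a swallowed wave goes. For $\lambda<\omega^2$, take $u$ outgoing and put $\CR=A(u)/B(u)$, so that $|\CR|<1$. A wave sent in from region 1 has $\psi_1=\bar u+c_1u$ and $\psi_3=c_3u$. Then $A_1-\CR B_1=(1-|\CR|^2)\overline{B(u)}$, while (\ref{match}) gives $B_3=e^{-2\ii\tin}A_1$ and $B_1=\CR e^{-4\ii\tin}A_1$. The probability of escape through the parallel exterior is therefore
\[ |c_3|^2=\frac{(1-|\CR|^2)^2}{|1-\CR^2e^{-4\ii\tin}|^2}, \]
which has the form of a Fabry-P\'erot transmission coefficient.

We can now reassemble the frequencies: {\em on $L^2(M)$, the generator $H$ has purely absolutely continuous spectrum equal to $\R$.} The phase $\Theta$ has a branch jointly real analytic on the simply connected set $\omega>0$, $\lambda>\omega^2$. By (\ref{mono}), the levels are then real analytic functions of $\omega\in(0,\infty)$. None is constant, since each exceeds $\omega^2$. So for a null set $E\subset\R$, only a null set of frequencies has a level in $E$. For all other frequencies the spectral projection of $H_{\omega l}$ on $E$ vanishes, and hence so does that of $H$. The spectrum is $\R$ because each fibre contains $(-\infty,\omega^2]$. Atomic states are thus normalisable at fixed frequency, but no stationary state is normalisable over spacetime.

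\subsection{Comparison with a cutoff at the horizon}

The discrete interior spectrum in \cite{KM} comes from a Neumann condition at $z=\eps$, a version of the brick wall of \cite{Hoo}. Near the horizon, $w$ is proportional to
\[ \cos\big(\omega\log z-\tin(\lambda)\big)+O(z). \]
This expansion may be differentiated in $\log z$ and in $\lambda$, uniformly for bounded $\lambda$. With regularity at $r=0$, the cutoff eigenvalues are therefore the roots of
\begin{equation}\label{cutoff}
\sin\big(\omega\log\eps-\tin(\lambda)\big)+O(\eps)=0.
\end{equation}
Imposing a Neumann condition at $z=1-\eps$ instead of regularity, as in \cite{KM}, only changes the error to $o(1)$.

By (\ref{mono}), {\em the cutoff spectrum is asymptotically periodic in $\log\eps$, with period $\pi/\omega$.} At fixed $\lambda$, the left side of (\ref{cutoff}) changes sign infinitely often as $\eps\to0$. Hence {\em every real number is a cutoff eigenvalue along some sequence $\eps\to0$.} This is the behaviour known for a strongly attractive inverse square potential \cite{Case}, as (\ref{Vhor}) suggests. The sensitivity of these levels to the smallest scale is thus a property of the wall, and the levels (\ref{quant}) do not share it.

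A norm-preserving wall in region 1 likewise returns all the ingoing flux as outgoing flux, whereas (\ref{match}) passes it to region 2. We therefore interpret the horizon modes that replace an infalling bump in \cite{BM,KM} as its reflection from the wall, consistently with Section~\ref{sec:prob}. The fractal banding of stationary modes found in those works does survive, since our atomic modes have $|A_j|=|B_j|$.

\section{Rotating black-holes}\label{sec:kerr}

Now let $M$ be the maximal analytic extension \cite{Car} of a Kerr-Newman black-hole with rotation parameter $a\neq0$ and horizons $0<r_-<r_+$. Put
\[ \Delta=(r-r_+)(r-r_-),\quad\Sigma=r^2+a^2\cos^2\theta,\quad\varrho=r^2+a^2,\quad W=\Sigma/\varrho\in[0,1]. \]
The spacetime is an infinite periodic chain of {\em middle} blocks $r_-<r<r_+$ and {\em unbounded} blocks $r>r_+$ or $r<r_-$. Four blocks meet at each bifurcation sphere, alternately middle and unbounded. A middle block touches two such spheres and an unbounded block touches one. Neighbours around a sphere are joined alternately by the ingoing and outgoing charts
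\[ t_\pm=t\pm r_*,\qquad\varphi_\pm=\varphi\pm r_\sharp,\qquad\extd r_*=\varrho\,\extd r/\Delta,\qquad\extd r_\sharp=a\,\extd r/\Delta. \]
In each block the volume element is $W\extd\nu$, where $\extd\nu=\varrho\,\extd t\,\extd r\,\extd\Omega$. The wave operator is $\square=W^{-1}P$, where
\[ \varrho P=\del_r\Delta\del_r-\frac{(\varrho\del_t+a\del_\varphi)^2}{\Delta}+\nabla^2_{S^2}+2a\del_t\del_\varphi+a^2\sin^2\theta\,\del_t^2. \]
Both $P$ and $\nu$ are smooth on the manifold $\widehat M$ obtained by restoring the singular rings $\Sigma=0$.

\subsection{Unitary flow through the event and Cauchy horizons}

Call $\phi\in L^2(\nu)$ {\em regular} if the distribution $P\phi$ on $\widehat M$ lies in $W^{1/2}L^2(\nu)$. This says that $\square\phi\in L^2(M)$ with no source on the rings. It includes all of $C_c^\infty(M)$.

\medskip
{\em The operator $\square$ is essentially self-adjoint in $L^2(M)$ on the regular functions. So there is exactly one unitary flow whose generator is defined on them and equals $\square$ there.}
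\medskip

We first show that $P$ is self-adjoint in $L^2(\nu)$ on its maximal domain. Since this operator is the adjoint of a symmetric one, it suffices to show that it is symmetric. At fixed $\omega$, the term $-a^2\omega^2\sin^2\theta/\varrho$ is bounded and real, so it drops out of Green's formula. The rest of $P$ acts on the coefficient of $Y_{lq}$ as
\[ \frac1\varrho\Big(\del_r\Delta\del_r+\frac{K^2}\Delta-L+2aq\omega\Big),\qquad K=\varrho\,\omega-aq. \]
We discard the countably many $\omega$ for which some $K(r_\pm)$ vanishes. The ends $r=\pm\infty$ are limit point, since $\Delta/\varrho\to1$ and the potential is bounded there. At a horizon $r_h$, we have as in Section~\ref{sec:pre}
\[ \psi=Ae^{-\ii(\omega r_*-qr_\sharp)}+Be^{\ii(\omega r_*-qr_\sharp)}+o(1). \]
The four blocks at one sphere contribute the first sum in (\ref{green}), with $\pm K(r_h)$ in place of $\omega$. The argument of Section~\ref{sec:match}, with test functions $\gamma(t_\pm)b(r)Y_{lq}(\theta,\varphi_\pm)$, then gives (\ref{match}) at each sphere. There are only three types of block, so the amplitudes are bounded by the graph norms on their blocks with a uniform constant. The sum of all boundary terms therefore converges absolutely, and it cancels sphere by sphere. Hence $P$ is self-adjoint, and $\square$ is symmetric on regular functions.

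It remains to handle the vanishing of $W$. Let $\CH_R\subset L^2(\nu)$ be the spectral subspace $|\omega|,|q|\le R$, which reduces both $P$ and $W$. Norms below are those of $L^2(\nu)$. On $\CH_R$ the operators $\del_t,\del_\varphi$ are bounded. Since $\Delta(0)>0$, near a ring $P$ is then an elliptic operator in $(r,\theta)$ plus a bounded one. Use the interior $H^2$ estimate and the embedding $H^2\subset L^\infty$ in these two variables, and sum over the rings. For small $\eps$ and $\phi\in\CH_R$ in the domain of $P$, this gives
\[ \|\phi\|_{L^2(\Sigma<\eps^2)}\le C_R\,\eps\,(\|\phi\|+\|P\phi\|). \]
Elsewhere $W\ge\eps^2/(\eps^2+a^2)$. Choosing $C_R\eps\le\frac12$, we get $\|\phi\|\le C(\|W^{1/2}\phi\|+\|P\phi\|)$.

Put $F=(P\mp\ii W)\phi$. The imaginary part of $\langle\phi,F\rangle$ gives $\|W^{1/2}\phi\|^2\le\|\phi\|\|F\|$. Also $\|P\phi\|\le\|F\|+\|W^{1/2}\phi\|$. Together these imply $\|\phi\|\le C'\|F\|$. The operators $P\mp\ii W$ on $\CH_R$ are mutually adjoint and both bounded below, so both are invertible.

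For $F_0\in\CH_R$, the function $\phi=(P\mp\ii W)^{-1}WF_0$ has $P\phi=W(F_0\pm\ii\phi)$. It is therefore regular and solves $(\square\mp\ii)\phi=F_0$. The union of the $\CH_R$ is dense in $L^2(\nu)$, and hence in $L^2(M)$. So $\square\mp\ii$ have dense range, which proves essential self-adjointness.

\subsection{Absence of atomic modes}

The Schwarzschild levels arise because the four regions close up into a cycle. With rotation, the cycle opens into an infinite chain, and we find the following.

\medskip
{\em Let $\omega,\lambda\in\R$ and $q\in\Z$ with $K(r_\pm)\neq0$. Suppose that $\phi=e^{-\ii\omega t+\ii q\varphi}\psi(r,\theta)$ is a locally integrable solution of $P\phi=\lambda W\phi$ on $\widehat M$, and that $\int|\psi|^2\Sigma\,\extd r\,\extd\Omega$ summed over all blocks is finite. Then $\phi=0$.}
\medskip

The angular operator $\nabla_{S^2}^2-a^2\omega^2\sin^2\theta-\lambda a^2\cos^2\theta$ is self-adjoint with compact resolvent. The coefficient of $\psi$ along each of its eigenfunctions solves a real radial equation
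\[ \Big(\del_r\Delta\del_r+\frac{K^2}\Delta-\lambda r^2+\text{const}\Big)\psi=0. \]
Using that eigenfunction in place of $Y_{lq}$ in the test functions shows that the coefficient obeys (\ref{match}) at each sphere. Let $\mathcal S$ be the space of all such radial solutions that are square integrable at each end $r=\pm\infty$ and have square summable norms over the middle blocks. It suffices to show that $\mathcal S=0$.

On an unbounded block, the limit point property makes an element of $\mathcal S$ a multiple of a real solution, so $|A|=|B|$ there. Suppose that it vanishes on one middle block. Each adjacent unbounded block then has one vanishing amplitude by (\ref{match}), and hence two. Applying (\ref{match}) again, the solution vanishes on the next middle block in each direction, and so everywhere. Thus $\dim\mathcal S\le2$.

The shift by one period of the chain acts unitarily on $\mathcal S$, with the norm taken over the middle blocks. If $\mathcal S\neq0$, the shift has an eigenvector with eigenvalue of modulus one. Its norms on the middle blocks are periodic and nonzero, which contradicts square summability. This proves the claim. The excluded case $K(r_+)=0$ is that of the stationary clouds of \cite{Hod}.

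\section{Concluding remarks}\label{sec:rem}

We have shown that the Klein-Gordon flow needs no new physics at the horizon. The oscillations $|z|^{\pm\ii\omega}$ obstruct a numerical evolution in $z$, but their amplitudes are well defined and unitarity fixes how they connect. On the Kruskal spacetime this already quantises the atomic spectrum. Quantum gravity may still correct these results. The only place where the continuum theory asks for extra input, however, is the singularity, through $\CU$. That input moves individual levels but affects neither their discreteness nor their asymptotic density.

There are limits to what we have proved. The real levels use the eternal black-hole and the assumption that no probability is lost at $r=0$. They should not be read as a prediction for a black-hole formed by collapse, and Section~\ref{sec:kerr} shows how much they depend on global structure. We have not treated extremal horizons or the timelike singularity of Reissner-Nordstr\"om, and our asymptotics are not uniform in $\omega$ or $l$. It also remains open whether the growth of entropy observed in \cite{BM,KM} has a counterpart for the flow constructed here.

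\section*{Declarations}

\noindent{\bf Data availability:} No data or code were produced for this work.

\end{document}
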